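\documentclass[a4paper,11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dvie}{div}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Master equations without extension]{Harnack inequalities for master equations\\ without the extension problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Harnack inequalities and H\"older estimates of
Biswas, De Le\'on-Contreras and Stinga for
$$(\partial_t+L)^su=0,\qquad 0<s<1,$$
where $L$ is an elliptic operator in divergence form with measurable coefficients.
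An explicit average of the past of $u$ solves the local equation $(\partial_t+L)w=0$ and
agrees with $u$ at a prescribed final time, so the classical estimates of Nash and Moser apply directly.
No extra variable and no degenerate equation are needed. The interior constants do not depend on $s$,
and the boundary inequality holds in arbitrary open sets.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the local behavior of solutions to the master equation
\begin{equation}\label{eq:main}
H^su\equiv(\partial_t+L)^su=0,\qquad 0<s<1,
\end{equation}
where $u=u(t,x)$ is a real function on $\R\times\Omega$ and $\Omega\subseteq\R^n$, $n\geq1$, is open and possibly unbounded.
The value of $H^su$ at a point depends on the whole past of $u$ in all of $\Omega$.
Such equations describe continuous time random walks and diffusion through semipermeable membranes,
see \cite{BDS,CS-master,ST}.

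The elliptic operator is
\begin{equation}\label{eq:L}
L=-\dvie(a(x)\nabla)+c(x),
\end{equation}
with $c\in L^\infty_{\mathrm{loc}}(\Omega)$ and $a(x)$ a measurable symmetric matrix such that
$\Lambda^{-1}|\xi|^2\leq a(x)\xi\cdot\xi\leq\Lambda|\xi|^2$.
As in \cite[Sections 2 and 4]{BDS}, boundary conditions are chosen so that $L$ is a nonnegative self-adjoint operator
on $L^2(\Omega)$ and $e^{-\tau L}$ preserves nonnegativity. That $L$ is given by \eqref{eq:L} means that
$V=\Dom(L^{1/2})$ satisfies $C_c^\infty(\Omega)\subset V\subset W^{1,2}_{\mathrm{loc}}(\Omega)$ and
\begin{equation}\label{eq:form}
(L^{1/2}g,L^{1/2}\varphi)=\int_\Omega\big(a\nabla g\cdot\nabla\varphi+cg\varphi\big)\,dx
\qquad\hbox{for}~g\in V,~\varphi\in C_c^\infty(\Omega).
\end{equation}
This covers Dirichlet and Neumann conditions, the Laplacian and the harmonic oscillators in $\R^n$,
and the Laguerre, ultraspherical and Bessel operators in Schr\"odinger form. The spectrum need not be discrete.

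Our purpose is to give a simple proof of the next two results, which are due to
A.~Biswas, M.~De Le\'on-Contreras and P.~R.~Stinga \cite[Theorems 1.4 and 1.5]{BDS}.
The space $\Dom(H^s)$ and the notion of solution are theirs, and are recalled in Section \ref{sec:def}.

\begin{thm}[Interior Harnack inequality and H\"older estimate]\label{thm:int}
Let $B_{2r}\subset\subset\Omega$ be a ball and let $u\in\Dom(H^s)$ satisfy $H^su=0$ in $R=(0,1)\times B_{2r}$.
\begin{enumerate}[$(a)$]
\item The function $u$ has a representative that is continuous in $R$. For some $\alpha=\alpha(n,\Lambda)\in(0,1)$
and every compact set $K\subset R$,
$$\|u\|_{C^{\alpha/2,\alpha}_{t,x}(K)}\leq C_K\|u\|_{L^2(\R\times\Omega)}.$$
\item If $u\geq0$ in $(-\infty,1)\times\Omega$, then
$$\sup_{(1/4,1/2)\times B_r}u\leq C\inf_{(3/4,1)\times B_r}u.$$
\end{enumerate}
Here $C$ depends only on $n$, $\Lambda$, $r$ and $\|c\|_{L^\infty(B_{2r})}$, and $C_K$ only on these and $K$.
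\end{thm}

For the boundary inequality, let $\Omega_0\subset\Omega$ be open and let $B_{2r}\subset\Omega$ be a ball,
for instance one centered on $\partial\Omega_0$. Fix $t_0\in(1,2)$, $x_0\in\Omega_0\cap B_{2r}$ and
$d\in(0,r/4)$ with $B_{3d}(x_0)\subset\Omega_0\cap B_{2r}$.

\begin{thm}[Boundary Harnack inequality]\label{thm:bd}
Let $u\in\Dom(H^s)$ satisfy
$$\begin{cases}
H^su=0&\hbox{in}~(-2,2)\times(\Omega_0\cap B_{2r})\\
u\geq0&\hbox{in}~(-\infty,2)\times\Omega,
\end{cases}$$
and suppose that $u$ vanishes continuously on $(-2,2)\times(B_{2r}\setminus\Omega_0)$. Then
$$\sup_{(-1,1)\times(\Omega_0\cap B_r)}u\leq Cu(t_0,x_0),$$
where $C$ depends only on $n$, $s$, $\Lambda$, $r$, $d$, $t_0-1$ and $\|c\|_{L^\infty(B_{2r-d})}$.
\end{thm}

\begin{rem}
The statements above improve on those of \cite{BDS} in two ways: nothing in Theorem \ref{thm:int} depends on $s$,
and $\partial\Omega_0$ need not be Lipschitz. In \cite{BDS} the operator $L$ and the point $x_0$ are fixed beforehand,
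and the dependence of the constants on $c$ and $x_0$ is not displayed. We display it, and take $x_0$ in the region
where the equation holds, so that $u(t_0,x_0)$ is defined. The dependence on $c$ cannot be removed, see Remark \ref{rem:c}.
\end{rem}

Both theorems follow from one formula. Consider the kernel
\begin{equation}\label{eq:kappa}
\kappa(T,\sigma)=\frac{1}{\Gamma(s)\Gamma(1-s)}\,\frac{T^s}{\sigma^s(T+\sigma)},\qquad T,\sigma>0,
\end{equation}
which is a probability density in $\sigma$. Given a final time $b\in\R$, write $u(t)=u(t,\cdot)$ and set
\begin{equation}\label{eq:w}
w_b(t)=\int_0^\infty\kappa(b-t,\sigma)\,e^{-\sigma L}u(t-\sigma)\,d\sigma,\qquad t<b.
\end{equation}
We call $u\in\Dom(H^s)$ \emph{regular} if $u$ and $\partial_tu$ are bounded continuous functions of $t\in\R$ with
values in $\Dom(L^{s/2})$. Mollification in time makes any $u\in\Dom(H^s)$ regular.

\begin{thm}[Reduction to the local equation]\label{thm:red}
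Let $u$ be regular. Then $w_b$ belongs to $C((-\infty,b);V)\cap C^1((-\infty,b);L^2(\Omega))$ and is a weak solution to
\begin{equation}\label{eq:local}
\begin{cases}
\displaystyle(\partial_t+L)w_b=\frac{(b-t)^{s-1}}{\Gamma(s)}H^su&\hbox{in}~(-\infty,b)\times\Omega\\
\displaystyle\lim_{t\to b^-}w_b(t)=u(b)&\hbox{in}~L^2(\Omega).
\end{cases}
\end{equation}
Moreover, $\|w_b\|_{L^2((-\infty,b)\times\Omega)}\leq\|u\|_{L^2(\R\times\Omega)}$ and, for $b_1<b_2$,
\begin{equation}\label{eq:diff}
\int_{-\infty}^{b_1}\|w_{b_1}(t)-w_{b_2}(t)\|_{L^2(\Omega)}\,dt\leq2(b_2-b_1)^{1/2}\|u\|_{L^2(\R\times\Omega)}.
\end{equation}
If $u\geq0$ in $(-\infty,b_2)\times\Omega$, then
\begin{equation}\label{eq:comp}
0\leq w_{b_1}(t)\leq\frac{b_2-t}{b_1-t}\,w_{b_2}(t)\qquad\hbox{for}~t<b_1<b_2.
\end{equation}
\end{thm}

Thus, where \eqref{eq:main} holds, each time slice of $u$ is the final value of a solution to a uniformly parabolic equation.
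To compare $u$ at two times $b_1<b_2$, one bounds $u(b_1)$ by an average of $w_{b_1}$, passes to $w_{b_2}$ by \eqref{eq:comp},
and applies Moser's Harnack inequality to $w_{b_2}$.

The proof in \cite{BDS} follows the extension method of L.~Caffarelli and L.~Silvestre \cite{CS-ext}, which was adapted to
$(\partial_t-\Delta)^s$ in \cite{NS,ST}. One solves a degenerate parabolic problem in one more variable, proves
weighted energy estimates by means of Bessel functions, reflects the solution, and applies K.~Ishige's interior and boundary
Harnack inequalities for equations with Muckenhoupt weights \cite{Ishige}. The later Harnack inequalities for
subelliptic operators \cite{BGMN}, time-dependent coefficients \cite{LN} and the Kolmogorov operator \cite{Nystrom},
none of which we treat, also go through the extension. Here those steps are replaced by one integration by parts.
The only regularity theory we quote is the classical interior theory for $s=1$, stated in Theorem \ref{thm:moser},
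and no result of \cite{BDS} is used. In particular, we neither need nor reprove its extension theorem.

The kernel \eqref{eq:kappa} is well known. It is the Dynkin--Lamperti law of the overshoot of the $s$-stable subordinator above
the level $T$ \cite[Chapter III]{Bertoin}, that is, the Poisson kernel of the fractional time derivative.
R.~Zacher \cite{Zacher} proved a Harnack inequality for that derivative from an explicit representation formula, and
J.~Willems \cite{Willems} used the kernel, combined with a semigroup, to solve \eqref{eq:main} with prescribed past when the equation
holds in all of $\Omega$. The closest precedent for \eqref{eq:local} is due to C.-L.~Lin, Y.-H.~Lin and G.~Uhlmann \cite{LLU}.
In their work on inverse problems they pass from $u$ to a multiple of $H^{s-1}u$, which solves a local equation.
Formally this is the limit of $b^{1-s}w_b$ as $b\to\infty$. In the elliptic case, nonlocal Harnack inequalities have been
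obtained from the local theory in \cite{DGV,KSV}. What we add is the use of a finite final time $b$, which lets
one read $u$ back from the local solution, together with the comparison between different final times.

Section \ref{sec:def} contains the definition of $H^s$ and the classical estimates. Theorem \ref{thm:red} is proved in
Section \ref{sec:red}, Theorem \ref{thm:int} in Section \ref{sec:int}, and Theorem \ref{thm:bd} in Section \ref{sec:bd}.

\section{Definition and classical estimates}\label{sec:def}

We write $(\cdot,\cdot)$ for the inner product of $L^2(\Omega)$ or $L^2(\R\times\Omega)$, and $\|u\|_2=\|u\|_{L^2(\R\times\Omega)}$.
The Fourier transform in $t$ and the spectral theorem for $L$ give a unitary map $u\mapsto\widehat u$ from complex
$L^2(\R\times\Omega)$ onto a space $L^2(d\mu)$, under which $H$ becomes multiplication by $z=i\rho+\lambda$.
Here $\rho\in\R$ is the time frequency and $\lambda\geq0$ is the spectral variable of $L$. The semigroup
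$$e^{-\sigma H}u(t)=e^{-\sigma L}u(t-\sigma)$$
becomes multiplication by $e^{-\sigma z}$. Using the principal branch of $z^s$, set
$$[u]^2=\int|z|^s|\widehat u|^2\,d\mu,\qquad\langle H^su,v\rangle=\int z^s\,\widehat u\,\overline{\widehat v}\,d\mu.$$
Then $\Dom(H^s)=\{u\in L^2(\R\times\Omega):[u]<\infty\}$ is a Hilbert space with norm $(\|u\|_2^2+[u]^2)^{1/2}$.
It contains $C_c^\infty(\R\times\Omega)$, and $|\langle H^su,v\rangle|\leq[u][v]$.
We say that $H^su=0$ (or $H^su\leq0$) in an open set $G\subset\R\times\Omega$ if
$\langle H^su,\phi\rangle=0$ (or $\leq0$) for all nonnegative $\phi\in C_c^\infty(G)$.

For $\Re z\geq0$ we have
\begin{equation}\label{eq:scalar}
z^s=\frac{s}{\Gamma(1-s)}\int_0^\infty(1-e^{-\sigma z})\,\frac{d\sigma}{\sigma^{1+s}},
\end{equation}
and the integral of the absolute value is at most $C_s|z|^s$, because $|1-e^{-\sigma z}|\leq\min(2,\sigma|z|)$.
Fubini's theorem then gives Balakrishnan's formula \cite{Bal} in weak form:
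\begin{equation}\label{eq:bal}
\langle H^su,v\rangle=\frac{s}{\Gamma(1-s)}\int_0^\infty(u-e^{-\sigma H}u,v)\,\frac{d\sigma}{\sigma^{1+s}},
\qquad u,v\in\Dom(H^s).
\end{equation}

Fix a nonnegative $\zeta\in C_c^\infty(0,1)$ with integral one. For $u\in\Dom(H^s)$ let
\begin{equation}\label{eq:moll}
u_\varepsilon(t)=\int_0^1u(t-\varepsilon\tau)\zeta(\tau)\,d\tau.
\end{equation}
Since $\lambda\leq|z|$, we have $u\in L^2(\R;\Dom(L^{s/2}))$, so $u_\varepsilon$ is regular. Also $\|u_\varepsilon\|_2\leq\|u\|_2$
and $u_\varepsilon\to u$ in $L^2$. If $u\geq0$ for $t<t_2$, the same is true of $u_\varepsilon$. As $H^s$ commutes with time translations,
if $H^su=0$ (or $\leq0$) in a cylinder $(t_1,t_2)\times B$, then $H^su_\varepsilon=0$ (or $\leq0$) in $(t_1+\varepsilon,t_2)\times B$.

We turn to the local equation. Let $B_\ell\subset\Omega$ be a ball on which $c$ is bounded, and let
$$Q=(t_1,t_2)\times B_\ell,\qquad Q_\delta=(t_1+\delta,t_2)\times B_{\ell-\delta},\qquad t_2-t_1\leq4.$$
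A function $w\in C((t_1,t_2);L^2(B_\ell))$ with $\nabla_xw\in L^2_{\mathrm{loc}}(Q)$ is a \emph{solution} (or a \emph{subsolution})
of $Hw=0$ in $Q$ if
$$\iint_Q\big(-w\,\partial_t\phi+a\nabla w\cdot\nabla\phi+cw\phi\big)\,dx\,dt=0\quad(\hbox{or}~\leq0)$$
for all nonnegative $\phi\in C_c^\infty(Q)$. The following estimates go back to J.~Nash \cite{Nash} and J.~Moser \cite{Moser}.
For equations with lower order terms see \cite{AS} and \cite[Chapter VI]{Lieberman}.

\begin{thm}[Classical estimates]\label{thm:moser}
There are $\alpha=\alpha(n,\Lambda)\in(0,1)$ and $C$, depending only on $n$, $\Lambda$, $\ell$, $\delta$ and $\|c\|_{L^\infty(B_\ell)}$,
such that the following hold.
\begin{enumerate}[$(i)$]
\item If $w\geq0$ is a subsolution in $Q$, then, for $p=1/2$ and $p=1$,
$$\esssup_{Q_\delta}w\leq C\Big(\iint_Qw^p\,dx\,dt\Big)^{1/p}.$$
\item If $w$ is a solution in $Q$, then $\|w\|_{C^{\alpha/2,\alpha}_{t,x}(Q_\delta)}\leq C\|w\|_{L^1(Q)}$.
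\item If $w\geq0$ is a solution in $Q$, then $w(t,x)\leq Cw(t',x')$ whenever $(t,x),(t',x')\in Q_\delta$ and $t'\geq t+\delta$.
\end{enumerate}
\end{thm}

By $(ii)$, a solution in $L^1(Q)$ extends continuously to $\{t_2\}\times B_\ell$, and the estimates remain valid there.

\section{Proof of Theorem \ref{thm:red}}\label{sec:red}

We use three properties of the kernel. By Euler's Beta integral,
\begin{equation}\label{eq:k1}
\int_0^\infty\kappa(T,\sigma)\,d\sigma=1.
\end{equation}
Since $\partial_T\log\kappa=s/T-1/(T+\sigma)$, we have $|\partial_T\kappa|\leq\kappa/T$, and hence
\begin{equation}\label{eq:k2}
\frac{T}{T'}\leq\frac{\kappa(T,\sigma)}{\kappa(T',\sigma)}\leq\frac{T'}{T}\qquad\hbox{for}~T<T'.
\end{equation}
Finally, $\partial_T-\partial_\sigma$ annihilates $T+\sigma$ and sends $(T/\sigma)^s$ to $s(T+\sigma)T^{s-1}\sigma^{-1-s}$. Therefore
\begin{equation}\label{eq:k3}
\partial_T\kappa-\partial_\sigma\kappa=\frac{T^{s-1}}{\Gamma(s)}\cdot\frac{s}{\Gamma(1-s)}\,\frac{1}{\sigma^{1+s}}.
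\end{equation}
The last factors are the kernel of $H^s$ in \eqref{eq:bal}, which is the reason for the choice \eqref{eq:kappa}.

\begin{proof}[Proof of Theorem \ref{thm:red}]
Regard $L$ as a bounded operator from $V$ to its dual $V^*$. Put
$$p(t,\sigma)=e^{-\sigma L}u(t-\sigma),\qquad q(t,\sigma)=u(t)-p(t,\sigma),$$
so that $\partial_\sigma q=(\partial_t+L)p$. Since $u$ is regular and $\lambda^{(1-s)/2}e^{-\sigma\lambda}\leq\sigma^{(s-1)/2}$,
we have, uniformly in $t$,
$$\|p\|_{L^2(\Omega)}+\|\partial_tp\|_{L^2(\Omega)}\leq C,\qquad\|p\|_V\leq C(1+\sigma^{(s-1)/2}).$$
Integrating $\partial_\sigma q$ from $\sigma=0$, we also get $\|q\|_{V^*}\leq C\min(1,\sigma^{(1+s)/2})$.
These bounds give the stated regularity of $w_b$ by dominated convergence. As $(1+s)/2>s$, they also show that the integrals below
converge absolutely in $V^*$, and that $\kappa q\to0$ as $\sigma\to0$ and as $\sigma\to\infty$.

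Let $T=b-t$. We use in turn that $\int_0^\infty\partial_T\kappa\,d\sigma=0$, an integration by parts, and \eqref{eq:k3}:
\begin{align*}
(\partial_t+L)w_b&=\int_0^\infty\big(\kappa\,(\partial_t+L)p-(\partial_T\kappa)\,p\big)\,d\sigma
=\int_0^\infty\big(\kappa\,\partial_\sigma q+(\partial_T\kappa)\,q\big)\,d\sigma\\
&=\int_0^\infty(\partial_T\kappa-\partial_\sigma\kappa)\,q\,d\sigma
=\frac{T^{s-1}}{\Gamma(s)}\cdot\frac{s}{\Gamma(1-s)}\int_0^\infty q\,\frac{d\sigma}{\sigma^{1+s}}.
\end{align*}
Pair this with $\phi\in C_c^\infty((-\infty,b)\times\Omega)$. By \eqref{eq:form} and \eqref{eq:bal},
$$\iint\big(-w_b\,\partial_t\phi+a\nabla w_b\cdot\nabla\phi+cw_b\phi\big)\,dx\,dt
=\frac{1}{\Gamma(s)}\big\langle H^su,(b-t)^{s-1}\phi\big\rangle,$$
which is the equation in \eqref{eq:local}. Replacing $\sigma$ by $T\sigma$ in \eqref{eq:w} gives
$$w_b(b-T)=\int_0^\infty\kappa(1,\sigma)\,e^{-T\sigma L}u\big(b-T(1+\sigma)\big)\,d\sigma.$$
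This tends to $u(b)$ in $L^2(\Omega)$ as $T\to0$, by \eqref{eq:k1} and dominated convergence.

Next, $\|w_b(t)\|_{L^2(\Omega)}$ is bounded by
$$N_b(t)=\int_0^\infty\kappa(b-t,\sigma)\|u(t-\sigma)\|_{L^2(\Omega)}\,d\sigma.$$
The same change of variables and Minkowski's inequality give
$$\|N_b\|_{L^2(-\infty,b)}\leq\|u\|_2\int_0^\infty\kappa(1,\sigma)(1+\sigma)^{-1/2}\,d\sigma\leq\|u\|_2,$$
and the $L^2$ bound for $w_b$ follows. By \eqref{eq:k2},
$|\kappa(T,\sigma)-\kappa(T',\sigma)|\leq(1-T/T')(\kappa(T,\sigma)+\kappa(T',\sigma))$ for $T<T'$. Thus
$$\|w_{b_1}(t)-w_{b_2}(t)\|_{L^2(\Omega)}\leq\frac{b_2-b_1}{b_2-t}\big(N_{b_1}(t)+N_{b_2}(t)\big),\qquad t<b_1,$$
and the Cauchy--Schwarz inequality yields \eqref{eq:diff}. Finally, \eqref{eq:comp} follows from \eqref{eq:k2},
because $e^{-\sigma L}$ preserves nonnegativity.
\end{proof}

\section{Proof of Theorem \ref{thm:int}}\label{sec:int}

\begin{proof}[Proof of part $(a)$]
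Choose $\delta>0$ so that $K\subset R':=(3\delta,1)\times B_{2r-\delta}$. Suppose first that $u$ is regular and that
$H^su=0$ in $(\delta,1)\times B_{2r}$. For $3\delta<b<1$, Theorem \ref{thm:red} shows that $w_b$ solves $Hw_b=0$ in
$(\delta,b)\times B_{2r}$, with $L^2$ norm at most $\|u\|_2$. By Theorem \ref{thm:moser}$(ii)$,
\begin{equation}\label{eq:holder}
\|w_b\|_{C^{\alpha/2,\alpha}_{t,x}((2\delta,b]\times B_{2r-\delta})}\leq C\|u\|_2.
\end{equation}
By \eqref{eq:local} we may take $u(b,x)=w_b(b,x)$ as the representative of $u$ in $R'$. Then $|u|\leq C\|u\|_2$ there.

Let $(b_1,x_1),(b_2,x_2)\in R'$ with $b_1\leq b_2$. The difference $w_{b_1}-w_{b_2}$ is a solution in $(\delta,b_1)\times B_{2r}$.
We estimate it by Theorem \ref{thm:moser}$(ii)$ and \eqref{eq:diff}, and we estimate $w_{b_2}$ by \eqref{eq:holder}:
\begin{align*}
|u(b_1,x_1)-u(b_2,x_2)|&\leq|(w_{b_1}-w_{b_2})(b_1,x_1)|+|w_{b_2}(b_1,x_1)-w_{b_2}(b_2,x_2)|\\
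&\leq C\big((b_2-b_1)^{1/2}+(b_2-b_1)^{\alpha/2}+|x_1-x_2|^\alpha\big)\|u\|_2.
\end{align*}
Since $b_2-b_1<1$, this proves $\|u\|_{C^{\alpha/2,\alpha}_{t,x}(R')}\leq C\|u\|_2$.

For general $u$, this bound holds for the functions $u_\varepsilon$ of \eqref{eq:moll} with $\varepsilon<\delta$.
By the Arzel\`a--Ascoli theorem they converge uniformly in $R'$ to a representative of $u$, which inherits the bound.
\end{proof}

\begin{proof}[Proof of part $(b)$]
As $u_\varepsilon\to u$ locally uniformly in $R$, we may assume that $u$ is regular and that $H^su=0$ in $(1/16,1)\times B_{2r}$.
Let $b_1\in(1/4,1/2)$, $b_2\in(3/4,1)$, $x_1,x_2\in B_r$ and $Q=(1/8,b_1)\times B_{3r/2}$.
Each $w_{b_j}$ is a nonnegative solution in $(1/16,b_j)\times B_{2r}$. Apply Theorem \ref{thm:moser}$(i)$ to $w_{b_1}$,
then \eqref{eq:comp}, and then Theorem \ref{thm:moser}$(iii)$ to $w_{b_2}$:
\begin{align*}
u(b_1,x_1)=w_{b_1}(b_1,x_1)&\leq C\Big(\iint_Qw_{b_1}^{1/2}\,dx\,dt\Big)^2
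\leq C\Big(\iint_Q\frac{dx\,dt}{(b_1-t)^{1/2}}\Big)^2\sup_Qw_{b_2}\\
&\leq Cw_{b_2}(b_2,x_2)=Cu(b_2,x_2).
\end{align*}
None of the constants in either part involves $s$.
\end{proof}

\begin{rem}\label{rem:c}
The Harnack constant has to depend on the potential. Take $L=-\Delta+M$ in $\R^n$ with $M>0$, and a nonnegative nonzero
$f\in C_c^\infty((-2,-1)\times\R^n)$. The function
$$u=H^{-s}(e^{-Mt}f)=\frac{e^{-Mt}}{\Gamma(s)}\int_0^\infty\sigma^{s-1}e^{\sigma\Delta}f(t-\sigma)\,d\sigma$$
is nonnegative, lies in $\Dom(H^s)$ and solves \eqref{eq:main} for $t>0$. The integral is positive for $t>0$ and independent of $M$.
Hence $u(3/8,x)/u(7/8,x)\to\infty$ as $M\to\infty$.
\end{rem}

\section{Proof of Theorem \ref{thm:bd}}\label{sec:bd}

We first show that $H^su\leq0$ across $\partial\Omega_0$. After that, only interior estimates are needed.
The two lemmas below use standard truncation arguments for Dirichlet forms, see \cite[Chapter I]{MR}.
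Let $\gamma=\cos(\pi s/2)$, so that $\Re z^s\geq\gamma|z|^s$ when $\Re z\geq0$.

\begin{lem}\label{lem:trunc}
Let $u,g\in\Dom(H^s)$.
\begin{enumerate}[$(1)$]
\item We have $g^+\in\Dom(H^s)$ and $\gamma[g^+]^2\leq\langle H^sg,g^+\rangle$. In particular, $[g^+]\leq[g]/\gamma$.
\item If $H^su=0$ in an open set $G$ and $g$ has compact support in $G$, then $\langle H^su,g\rangle=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For real $v\in L^2(\R\times\Omega)$ put $E_\sigma(v)=(v-e^{-\sigma H}v,v)\geq0$. By \eqref{eq:scalar} and Tonelli's theorem,
\begin{equation}\label{eq:energy}
\frac{s}{\Gamma(1-s)}\int_0^\infty E_\sigma(v)\,\frac{d\sigma}{\sigma^{1+s}}=\int\Re(z^s)|\widehat v|^2\,d\mu\geq\gamma[v]^2.
\end{equation}
Since $(g^-,g^+)=0$ and $(e^{-\sigma H}g^-,g^+)\geq0$, we have
\begin{equation}\label{eq:plus}
E_\sigma(g^+)\leq(g-e^{-\sigma H}g,g^+).
\end{equation}
Adding the same inequality for $-g$ gives $E_\sigma(g^+)+E_\sigma(g^-)\leq E_\sigma(g)$, so $g^+\in\Dom(H^s)$ by \eqref{eq:energy}.
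Integrating \eqref{eq:plus} in $\sigma$ and using \eqref{eq:bal} and \eqref{eq:energy} proves $(1)$.

For $(2)$, take $\chi\in C_c^\infty(G)$ equal to $1$ on the support of $g$. For small $\varepsilon$, let $J_\varepsilon v\in C_c^\infty(G)$
be the standard mollification of $\chi v$ in $\R^{n+1}$. The operators $J_\varepsilon$ are uniformly bounded on $L^2(\R\times\Omega)$.
They are also uniformly bounded on $W^{1/2,2}(\R;L^2(\Omega))\cap L^2(\R;V)$. Indeed, the inclusion
$V\subset W^{1,2}_{\mathrm{loc}}(\Omega)$ is continuous by the closed graph theorem, and \eqref{eq:form} gives
$\|\varphi\|_V\leq C\|\varphi\|_{W^{1,2}}$ for smooth $\varphi$ supported in a fixed compact set.
Under $v\mapsto\widehat v$ these two spaces are $L^2(d\mu)$ and $L^2((1+|z|)\,d\mu)$. By Stein--Weiss interpolation
\cite[Section 5.4]{BL}, the $J_\varepsilon$ are uniformly bounded on the space with weight $(1+|z|)^s$, which is $\Dom(H^s)$.
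Since $J_\varepsilon g\to g$ in $L^2$, the convergence holds weakly in $\Dom(H^s)$, and $(2)$ follows.
\end{proof}

\begin{lem}\label{lem:sub}
Let $Q=(-2,2)\times B_{2r}$ and let $G\subset Q$ be open. Suppose that $u\in\Dom(H^s)$ is nonnegative in $(-\infty,2)\times\Omega$,
continuous in $Q$ and zero on $Q\setminus G$, and that $H^su=0$ in $G$. Then $H^su\leq0$ in $Q$.
\end{lem}

\begin{proof}
By \eqref{eq:bal}, the values of $u$ for $t\geq2$ do not affect $H^su$ in $Q$. So we may replace $u$ by $u^+$ and assume that
$u\geq0$ everywhere. Fix a nonnegative $\phi\in C_c^\infty(Q)$ and $N>0$, and put
$$g=\phi-Nu,\qquad v=\min(\phi,Nu)=\phi-g^+.$$
Then $v\in\Dom(H^s)$ is continuous, has compact support in $Q$, and vanishes outside $G$.
Take a nonnegative $\eta\in C_c^\infty(Q)$ equal to $1$ on the support of $\phi$. The function $(v-\varepsilon\eta)^+$ is supported
in the compact subset $\{v\geq\varepsilon\}$ of $G$. As $\varepsilon\to0$ it stays bounded in $\Dom(H^s)$, by
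Lemma \ref{lem:trunc}$(1)$, and tends to $v$ in $L^2$, hence weakly in $\Dom(H^s)$.
Lemma \ref{lem:trunc}$(2)$ therefore gives $\langle H^su,v\rangle=0$. Consequently,
\begin{align*}
N\langle H^su,\phi\rangle=N\langle H^su,g^+\rangle&=\langle H^s\phi,g^+\rangle-\langle H^sg,g^+\rangle\\
&\leq[\phi][g^+]-\gamma[g^+]^2\leq\frac{[\phi]^2}{4\gamma}.
\end{align*}
Divide by $N$ and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bd}]
By Theorem \ref{thm:int}$(a)$, translated in time, $u$ is continuous in $G=(-2,2)\times(\Omega_0\cap B_{2r})$.
By hypothesis it is then continuous in $Q=(-2,2)\times B_{2r}$, and Lemma \ref{lem:sub} applies.
Since $u_\varepsilon\to u$ locally uniformly in $Q$, we may assume that $u$ is regular, nonnegative for $t<2$, and that
$$H^su\leq0\quad\hbox{in}~(-3/2,2)\times B_{2r},\qquad H^su=0\quad\hbox{in}~(0,2)\times B_{3d}(x_0).$$
Fix $b\in(-1,1)$. By Theorem \ref{thm:red}, $w_b$ is a nonnegative subsolution in $(b-1/2,b)\times B_{3r/2}$.
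Theorem \ref{thm:moser}$(i)$ and the limit in \eqref{eq:local} give
\begin{equation}\label{eq:I}
\sup_{B_r}u(b,\cdot)\leq CI,\qquad I:=\int_{b-1/2}^b\int_{B_{3r/2}}w_b\,dx\,dt.
\end{equation}
It remains to show that $I\leq Cu(t_0,x_0)$. Let $\tau_0=(t_0-1)/2$ and $t_1=t_0-\tau_0\in(1,3/2)$.

Choose a nonnegative $\psi\in C_c^\infty(B_d(x_0))$ with $\|\psi\|_{L^2}=1$ and $\|\nabla\psi\|_{L^2}\leq C/d$.
Jensen's inequality for the spectral measure of $\psi$ gives
$$(e^{-\tau L}\psi,\psi)\geq\exp\big(-\tau\|L^{1/2}\psi\|_{L^2}^2\big).$$
By \eqref{eq:form}, it follows that $e^{-\tau_0L/2}\psi\geq1/C$ at some point of $B_d(x_0)\subset B_{2r-2d}$.
Now $e^{-\tau L}\psi$ is a nonnegative solution in $(0,4)\times B_{2r-d}$, so Theorem \ref{thm:moser}$(iii)$ yields
\begin{equation}\label{eq:lower}
e^{-\tau L}\psi\geq1/C\quad\hbox{in}~B_{3r/2},\qquad\hbox{for}~\tau_0\leq\tau\leq3.
\end{equation}

For $t<t_1$ put $h(t)=(u(t),e^{-(t_1-t)L}\psi)\geq0$. If $b-1/2<t<b$, then $\tau_0<t_1-t<3$.
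We use \eqref{eq:lower}, then \eqref{eq:w}, and change variables to $T=b-t$ and $\theta=T+\sigma$:
$$I\leq C\int_{b-1/2}^b\big(w_b(t),e^{-(t_1-t)L}\psi\big)\,dt=C\int_0^\infty m(\theta)h(b-\theta)\,d\theta,$$
where
$$m(\theta)=\frac{1}{\Gamma(s)\Gamma(1-s)\,\theta}\int_0^{\min(\theta,1/2)}\frac{T^s}{(\theta-T)^s}\,dT.$$
For $\theta\leq1$ the Beta integral gives $m(\theta)=s$ or less, while for $\theta\geq1$ we have $\theta-T\geq\theta/2$.
So $m(\theta)\leq C(3+\theta)^{-1-s}$. On the other hand, $t_0-b<3$ implies
$$\kappa(\tau_0,t_1-b+\theta)\geq\frac{\tau_0^s}{\Gamma(s)\Gamma(1-s)}(3+\theta)^{-1-s}.$$
Therefore
$$I\leq C\int_0^\infty\kappa(\tau_0,t_1-b+\theta)h(b-\theta)\,d\theta
\leq C\int_0^\infty\kappa(\tau_0,\sigma)h(t_1-\sigma)\,d\sigma=C\big(w_{t_0}(t_1),\psi\big).$$
Finally, $w_{t_0}$ is a nonnegative solution in $(0,t_0)\times B_{2d}(x_0)$. By Theorem \ref{thm:moser}$(iii)$,
$$\big(w_{t_0}(t_1),\psi\big)\leq C\sup_{B_d(x_0)}w_{t_0}(t_1,\cdot)\leq Cw_{t_0}(t_0,x_0)=Cu(t_0,x_0).$$
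Together with \eqref{eq:I}, this proves the theorem.
\end{proof}

\end{document}
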